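\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{\bf Global Stability of the Front under a Vlasov-Fokker-Planck Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two species of particles repel each other and are coupled to a heat bath. In the coexistence region, the corresponding Vlasov-Fokker-Planck system on the line has a stationary front, which Esposito, Guo and Marra proved to be stable under small symmetric perturbations. We remove both restrictions. Every datum with finite relative entropy and integrable density perturbation, however large, converges to a translate of the front determined by the masses. The excess free energy decays like $t^{-1/2}$, and we compute the constant. Convergence to a fixed front fails for generic perturbations in $L^p$, $1<p\le2$.
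\end{abstract}

Keywords: {\it Vlasov, Fokker-Planck, phase transition, fronts, large data}

\section{Introduction and Notations.}

Kinetic models of phase segregation in a binary mixture were introduced in \cite{BL,MM}. In the model of \cite{MM}, the distribution functions $f_i(t,z,v)\ge0$, $i=1,2$, of a planar configuration, with $z\in\R$ and $v\in\R^3$, solve
\begin{equation}\label{VFP}
\partial_tf_i+v_z\partial_zf_i-\Phi_i'\,\partial_{v_z}f_i=\nabla_v\cdot(\nabla_vf_i+vf_i),\qquad \Phi_i=J*\rho_{3-i},\quad\rho_i=\int f_i\,dv .
\end{equation}
A prime denotes $\partial_z$. The potential $J$ is smooth, even, nonincreasing in $|z|$, and positive exactly on $(-r_0,r_0)$. We have rescaled $(t,z,v)$ by $(\beta,\beta^{3/2},\beta^{1/2})$, where $\beta$ is the inverse temperature. Thus the Maxwellian $M$ is the standard Gaussian and $\int J=\beta$.

We work in the coexistence region: there are $0<\rho^-<\rho^+$ and $\lambda$ with $\log\rho^\pm+\beta\rho^\mp=\lambda$. The pure phases are $P^\pm=(\rho^\pm,\rho^\mp)$, and $P(z)=P^{\operatorname{sgn}z}$. Pairs are multiplied and divided componentwise, $\one=(1,1)$, and $S$ exchanges the two components. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R)$, and we set
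\[
\hat\rho=e^{\lambda-J*S\rho},\qquad A_\varrho b=b/\varrho+J*Sb .
\]
We use the following result of \cite{CCELM} and \cite[Theorems 1.1 and 2.2]{EGM}.

\begin{theorem}\label{front}
There is a smooth solution $w$ of $w=\hat w$, the front, such that $w_1(z)=w_2(-z)$, $w_1$ is increasing, and $w\to P^\pm$ exponentially fast, with its derivatives, as $z\to\pm\infty$. The operator $A_w$ is nonnegative on $L^2$, its kernel is spanned by $w'$, and it has a spectral gap.
\end{theorem}

The equation $w'=-w\,J*Sw'$ shows that $w_1'>0$ everywhere. We put $w^c=w(\cdot-c)$.

Let $\eta(a|b)=a\log(a/b)-a+b$ and $H(f|g)=\sum_i\iint\eta(f_i|g_i)\,dz\,dv$. With $p_0=\rho^++\rho^-+\beta\rho^+\rho^-$, the excess free energies are
\begin{gather*}
\F(\rho)=\lim_{n\to\infty}\int_{-n}^n\Big[\sum_i\rho_i(\log\rho_i-1-\lambda)+\rho_2\,J*\rho_1+p_0\Big]dz,\\
\G(f)=\F(\rho)+H(f|M\rho).
\end{gather*}
The surface tension is $\sigma=\F(w)>0$. We call $f\ge0$ \emph{admissible} if $H(f|Mw)<\infty$. This holds in particular if $h=f-Mw$ satisfies $\|h\|_M^2:=\sum_i\iint h_i^2/(Mw_i)<\infty$. The solution with an admissible datum is the unique limit of regular solutions, constructed in Lemma \ref{sol}. We abbreviate $\G(t)=\G(f(t))$.

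Esposito, Guo and Marra \cite[Theorem 1.2]{EGM} proved that $\|h(t)\|_M^2=O(t^{-2\gamma})$, for small $\gamma>0$, under two assumptions. The first is that $(1+z^2)^\gamma h$ and $(1+z^2)^{\gamma+1/2}\partial_{t,z}h$ are initially small in $\|\cdot\|_M$. The second is the symmetry
\begin{equation}\label{sym}
h_1(z,v_x,v_y,v_z)=h_2(-z,v_x,v_y,-v_z),
\end{equation}
which prevents the front from moving.

To state our result we introduce the susceptibility and diffusion matrices of the phases,
\[
\chi^\pm=\big(\operatorname{diag}(1/P^\pm)+\beta S\big)^{-1},\qquad B^\pm=(\chi^\pm)^{-1}\operatorname{diag}(P^\pm),\qquad\chi(z)=\chi^{\operatorname{sgn}z}.
\]
Their eigenvalues are positive because $\beta^2\rho^+\rho^-<1$ (see Section 2). The diffusion wave of mass $m$ is
\begin{equation}\label{wave}
\nu_*(t,z)=\frac{\kappa m}{\sqrt t}\exp\Big(-\frac{z^2}{4t}(B^{\operatorname{sgn}z})^{-1}\Big)\one,\qquad\kappa^{-1}=2\sqrt\pi\;\one\cdot\chi^+(B^+)^{1/2}\one .
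\end{equation}
It solves $\chi\partial_t\nu_*=P\nu_*''$, and satisfies $\int\one\cdot\chi\nu_*=m$ and $\frac12\la\nu_*,\chi\nu_*\ra=\kappa m^2/\sqrt{8t}$.

\begin{theorem}\label{main}
Let $f(0)$ be admissible and suppose that $b=\rho(0)-w\in L^1(\R)$. Put
\[
m=\int(b_1+b_2)\,dz,\qquad x_\infty=-\frac1{2(\rho^+-\rho^-)}\int(b_1-b_2)\,dz .
\]
There is a function $x(t)\to x_\infty$ such that, as $t\to\infty$,
\begin{gather*}
H\big(f(t)\,|\,Mw^{x(t)}\big)=O(t^{-1/2}),\qquad\sqrt t\,\big(\G(t)-\sigma\big)\to\kappa m^2/\sqrt8,\\
\|\rho(t)-w^{x(t)}-\chi\nu_*(t)\|=o(t^{-1/4}).
\end{gather*}
If $\|f(0)-Mw\|_M<\infty$, then also $\|f(t)-Mw^{x(t)}\|_M=O(t^{-1/4})$.
\end{theorem}

No smallness, symmetry or regularity is assumed, and the datum may contain any number of interfaces. The rates are attained whenever $m\ne0$. The next theorem treats perturbations that are not integrable. It includes the decay rate of \cite{EGM}, now for all $\gamma<1/4$.

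\begin{theorem}\label{general}
Let $f(0)$ be admissible and $b=\rho(0)-w$.
\begin{enumerate}
\item $\G(t)\to N\sigma$ for an odd integer $N$. Moreover $\G(t)-N\sigma=O(t^{-\alpha})$, with $\alpha=\frac1p-\frac12$ if $b\in L^p$, $1\le p<2$, and with $\alpha=2\gamma$ if $(1+z^2)^\gamma b\in L^2$, $0<\gamma<\frac14$.
\item If $\G(0)<3\sigma$, then $N=1$ and $H(f(t)|Mw^{x(t)})\to0$ for some function $x(t)$, at the rate $t^{-\alpha}$ in the cases above. The same holds for $\|f(t)-Mw^{x(t)}\|_M^2$ if $\|f(0)-Mw\|_M<\infty$. Under (\ref{sym}) one can take $x(t)=0$.
\item There are $\e_0,C>0$, depending only on $J$ and $\lambda$, such that $H(f(0)|Mw)\le\e_0$ implies $\inf_cH(f(t)|Mw^c)\le CH(f(0)|Mw)$ for all $t\ge1$.
\item Let $1<p\le2$. For a residual subset of $\{b\in L^p\cap C_0:\min_i\inf(w_i+b_i)>0\}$, the solution with datum $M(w+b)$ satisfies $\limsup_{t\to\infty}\|\rho(t)-w\|=\infty$. In particular, $\rho(t)$ converges in $L^2$ to no translate of $w$.
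\end{enumerate}
\end{theorem}

The proof has three steps. First, since the dissipation tends to zero, the solution approaches $N$ fronts whose mutual distances diverge. Second, on scales larger than this cluster, the chemical potential nearly solves a linear transmission problem, and duality gives the rates.

The third step, and the main difficulty, is to exclude $N\ge3$ when $b\in L^1$. The fronts attract each other while the free energy stays above $N\sigma$. This forces their distances to be at least $c\log t$. We then subtract the energy of the diffusing part, with an error of order $o(R/t)$ for a cluster of radius $R$. The resulting local bound on the dissipation shows that the mass transported inside the cluster up to time $t$ is $o(\log t)$, too little to separate the fronts.

For the Vlasov-Boltzmann mixture, stability under symmetric perturbations is proved in \cite{EGM2}. For (\ref{VFP}), instability of the mixed phase is proved in \cite{Zh}. We know of no earlier stability result for the front of (\ref{VFP}) without (\ref{sym}). More is known for parabolic models. Small perturbations are treated in \cite{CCO} for a nonlocal equation, and in \cite{BKT,HK} for Cahn-Hilliard equations and systems. The closest results for large data are \cite{OW,OSW}, on the scalar Cahn-Hilliard equation. In \cite{OSW} the rate $t^{-1/2}$ is obtained for $L^1$ perturbations whose energy is below that of three kinks. Theorem \ref{main} needs no such threshold.

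We take from \cite{OSW} the idea of combining the energy inequality with a dual problem. The regularization in Lemma \ref{sol} follows \cite{He,Vi}; a mean field version is in \cite{CLRW}. Lemma \ref{stat} uses the sliding method \cite{BN}, and Lemma \ref{local} uses the relative entropy method \cite{Yau}. The sign of the interaction energy of kinks is also exploited, for a wave equation, in \cite{JL}.

Some questions remain. We give no rate for $x(t)\to x_\infty$, and we do not estimate the weighted and derivative norms of \cite{EGM}. The constants in our decay rates depend on the datum. We do not decide whether $N\ge3$ occurs for some $b\notin L^1$, and, like \cite{EGM}, we consider only planar perturbations.

Section 2 constructs the solution and shows that it approaches $N$ fronts. Section 3 derives the transmission problem. Section 4 contains the energy estimates and the proofs of the theorems.

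\section{Dissipation and Spectral Gap.}

In Sections 2 and 3 the constants $c,C>0$ depend only on $J$, $\lambda$ and an upper bound for $\G(0)$. We put $\|b\|_\sharp^2=\sum_{n\in\mathbb Z}(\int_n^{n+1}|b|)^2$.

Let $\tau(r)=e^{\lambda-\beta r}$ and $V(r)=r(\log r-1-\lambda)-\tau(r)+p_0$. Then $V'(r)=\log r-\log\tau(\tau(r))$, and $V''(r)=1/r-\beta^2\tau(r)$ vanishes at most twice. So $V'$ has exactly three zeros, all simple: $\rho^\pm$, and the fixed point of $\tau$ between them. Hence $V\ge0$, $V$ vanishes exactly at $\rho^\pm$, and $V''(\rho^\pm)>0$. The last inequality says that $\beta^2\rho^+\rho^-<1$.

For profiles that tend to pure phases at $\pm\infty$, regrouping the terms of $\F$ gives
\begin{equation}\label{pos}
\F(\rho)=\int\Big[V(\rho_1)+\eta(\rho_2|\hat\rho_2)+\big(\beta^{-1}J*\tau(\rho_1)-\hat\rho_2\big)\Big]dz,
\end{equation}
and the same formula holds with the species exchanged. All three terms are nonnegative, the last by Jensen's inequality. Therefore a bound on $\G$ bounds the mass in each unit interval and, by the entropy inequality, the kinetic energy there. It then bounds $\Phi$ with all its $z$-derivatives, and $c\le\hat\rho_i\le C$.

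With $\mu[\varrho]=\log(\varrho/\hat\varrho)$ we have the expansion
\begin{equation}\label{exp}
\F(\varrho+b)=\F(\varrho)+\la\mu[\varrho],b\ra+\sum_i\int\eta(\varrho_i+b_i|\varrho_i)+\la b_1,J*b_2\ra .
\end{equation}
For positive profiles the last two terms add up to $\frac12\la b,A_{\tilde\varrho}b\ra$, with $\tilde\varrho$ pointwise between $\varrho$ and $\varrho+b$. Taking $\varrho=w$ gives $\G(f)=\sigma+H(f|Mw)+\la b_1,J*b_2\ra$, where $b=\rho-w$.

Let $u_i=f_i/(M\hat\rho_i)$, $j=\int v_zf\,dv$, and
\begin{gather*}
d_i=\int f_i|\nabla_v\log u_i|^2dv,\qquad D=\sum_i\int d_i\,dz,\qquad D_R=\sum_i\int_{-R}^Rd_i\,dz,\\
I=\sum_i\iint f_i|\nabla_{z,v}\log u_i|^2,\qquad\delta(t)^2=\G(t-1)-\G(t).
\end{gather*}
A solution is \emph{regular} if, locally uniformly in time, $u_i$ is bounded away from zero and $u_i-1$ lies in $L^\infty\cap L^2(M\,dz\,dv)$ with all its $(z,v)$-derivatives.

\begin{lm}\label{sol}
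The flow of regular solutions extends uniquely to a semiflow on admissible data that is continuous, on each sublevel set of $\G$, for the distance $\|\sqrt f-\sqrt g\|_{L^2}$. Its trajectories solve (\ref{VFP}) in the sense of distributions, and
\begin{equation}\label{diss}
\int_s^tD\le\G(s)-\G(t)\quad(s\le t),\qquad D(t)\le I(t)\le C\delta(t)^2\quad(t\ge1).
\end{equation}
\end{lm}

\begin{proof}
Dropping the index $i$, we have
\begin{equation}\label{ueq}
\partial_tu=\mathcal Au+u\,\partial_t\Phi,\qquad\mathcal A=-v_z\partial_z+\Phi'\partial_{v_z}+\Delta_v-v\cdot\nabla_v,
\end{equation}
where $\partial_t\Phi=-J'*Sj$. The force is a smoothing function of $f$, so the usual iteration gives local regular solutions. They satisfy $\dot\G=-D$, which bounds $\Phi$, $\partial_t\Phi$ and their $z$-derivatives. Also $\|j\|_\sharp\le C\sqrt D$. The commutators of $\mathcal A$ with derivatives have bounded coefficients. Hence the maximum principle and $L^2(M)$ energy estimates propagate regularity for all times.

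Let $k=\log u$, $k_z=\partial_zk$, $k_v=\partial_{v_z}k$, and $\mathcal B=\partial_t-\mathcal A-2\nabla_vk\cdot\nabla_v$. Integration by parts gives $\frac d{dt}\iint f\varphi=\iint f\,\mathcal B\varphi$. Differentiating (\ref{ueq}) gives
\[
\mathcal Bk_z=\Phi''k_v+\partial_t\Phi',\qquad\mathcal B\nabla_vk=-(0,0,k_z)-\nabla_vk .
\]
For $0\le t\le1$ take the nonnegative quadratic form $\varphi=5t|\nabla_vk|^2+4t^2k_zk_v+t^3k_z^2$. The terms of $\mathcal B\varphi$ that contain second derivatives of $k$ add up to a nonpositive quantity. In the other terms, the coefficient of $k_z^2$ is $-t^2$ and the mixed terms containing $k_z$ have coefficients $O(t)$. Thus $\mathcal B\varphi\le C(|\nabla_vk|^2+|\partial_t\Phi'|^2)$. Since $\int\rho|\partial_t\Phi'|^2\le C\|j\|_\sharp^2$ and $\varphi$ is definite at $t=1$, we get $I(1)\le C\int_0^1D$.

For two regular solutions $f$ and $g$, put $l=\log(f/g)$. Then
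\[
\frac d{dt}\iint(\sqrt f-\sqrt g)^2=-\frac12\iint\sqrt{fg}\,\big(|\nabla_vl|^2+(\Phi_f'-\Phi_g')\partial_{v_z}l\big)\le C\|\rho_f-\rho_g\|_\sharp^2 .
\]
By the local bounds on mass and kinetic energy,
\[
\|\rho_f-\rho_g\|_\sharp+\|j_f-j_g\|_\sharp\le C\|\sqrt f-\sqrt g\|_{L^2}.
\]
So the flow is Lipschitz on sublevel sets of $\G$ for bounded times. Truncating and mollifying $f/(Mw)$ approximates any admissible datum by regular ones, with convergence of $\G$. This defines the extension. To obtain (\ref{diss}), start the approximation at time $s$, respectively $t-1$, and use the lower semicontinuity of $\G$, $D$ and $I$.
\end{proof}

Our main unknown is $\nu=\rho/\hat\rho-1$, so that $\mu:=\mu[\rho]=\log(1+\nu)$. With $\pi=\int(v_z^2-1)f\,dv$, the first two moments of (\ref{VFP}) are
\begin{equation}\label{mom}
\partial_t\rho+j'=0,\qquad\partial_tj+j+\pi'=-\hat\rho\,\nu'.
\end{equation}
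Writing $j$ and $\pi$ as moments of $\partial_{v_z}f+v_zf$, we find $j_i^2\le\rho_id_i$ and $\pi_i^2\le(\rho_i+\pi_i)d_i$. The second bound gives $|\pi_i|\le\sqrt{\rho_id_i}+d_i$.

By (\ref{pos}), $\sqrt{1+\nu}-1$ is bounded in $L^2$. By the Cauchy-Schwarz inequality, its derivative has norm at most $C\sqrt I$. Hence $\rho$ is bounded for $t\ge1$, and
\begin{equation}\label{basic}
\|\nu\|\le C,\qquad\|\nu'\|+\|j\|\le C\delta,\qquad\|\nu\|_\infty^2\le C\|\nu\|\delta,\qquad0\le\G-\F(\rho)\le C\delta^2 .
\end{equation}
The last bound is the Gaussian logarithmic Sobolev inequality. Since $\G\ge0$, we have $\delta\to0$ and $\int_1^\infty\delta^2<\infty$.

\begin{lm}\label{stat}
\begin{enumerate}
\item Every bounded solution of $\rho=\hat\rho$ with $\int V(\rho_1)<\infty$ is one of $P^\pm$, $w(\pm(\cdot-c))$.
\item Let $\theta=\rho^+-w_1$. For $z\ge0$, each component of $w(\pm z)-P^\pm$ is comparable in modulus to $\theta(z)$. Moreover $\theta(z-1)+\int_z^\infty\theta\le C\theta(z)$. In particular $\theta(z)\ge ce^{-Cz}$.
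\end{enumerate}
\end{lm}

\begin{proof}
The function $\rho_1$ is Lipschitz, so it has limits in $\{\rho^\pm\}$ at $\pm\infty$. Exchanging the species if necessary, we may assume $\rho_1(-\infty)=\rho^-$. Both $\rho_1$ and $w_1$ are fixed by the order preserving map
\[
\mathcal Tg=\tau\big(\beta^{-1}J*\tau(\beta^{-1}J*g)\big).
\]
This implies $V'(\sup\rho_1)\le0\le V'(\inf\rho_1)$, so $\rho^-\le\rho_1\le\rho^+$.

Since $\beta^2\rho^+\rho^-<1$, there are $\e>0$ and $q<1$ with the following property. Let $g,\tilde g$ take values in $[\rho^-,\rho^+]$, and let $Q=[z-2r_0,z+2r_0]$. If $g\le\rho^-+\e$ on $Q$, or $\tilde g\ge\rho^+-\e$ on $Q$, then
\begin{equation}\label{contr}
(\mathcal Tg-\mathcal T\tilde g)(z)\le q\sup_Q(g-\tilde g)_+ .
\end{equation}
To see this, replace $\tilde g$ by $\min(g,\tilde g)$ in the first case and $g$ by $\max(g,\tilde g)$ in the second, and use the mean value theorem.

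If $\rho_1-w_1(\cdot+c)$ has a positive supremum, the supremum is attained. By (\ref{contr}) it is attained in $[-Z,Z-c]$, with $Z$ independent of $c$. So $\rho_1\le w_1(\cdot+c)$ for $c>2Z$. Let $c_*$ be the infimum of the $c$ for which this inequality holds. If $c_*=-\infty$, then $\rho=P^-$. Otherwise, letting $c\uparrow c_*$ produces a point where $\rho_1=w_1(\cdot+c_*)$. Since $J>0$ near $0$, the set of such points is open as well as closed. This proves the first part.

For the second part let $\tilde\theta=w_2-\rho^-$. The equation $w=\hat w$ shows that $\theta$ is comparable to $J*\tilde\theta$, and $\tilde\theta$ to $J*\theta$. Both functions decrease, so $\theta(z)\ge c\tilde\theta(z-r_0/2)$ and $\tilde\theta(z)\ge c\theta(z-r_0/2)$. Finally, (\ref{contr}) with $g=\rho^+$ and $\tilde g=w_1$ gives $\theta(z)\le q\theta(z-2r_0)$ for large $z$.
\end{proof}

Given $x_1<\dots<x_N$, define the glued profile
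\[
W(z)=w\big((-1)^{k-1}(z-x_k)\big),\qquad\text{where $x_k$ is the point closest to $z$.}
\]
Let $L$ be the smallest gap and $\vt=\theta(L/2)$. If $N=1$ we put $L=\infty$ and $\vt=0$.

\begin{lm}\label{glue}
Let $N\le C$ and let $L$ be large. Then $\|\mu[W]\|_{L^1\cap L^\infty}\le C\vt$ and
\begin{equation}\label{attr}
c\vt^2\le N\sigma-\F(W)\le C\vt^2 .
\end{equation}
If $\|\varrho-W\|_\infty$ is small, then
\begin{equation}\label{gap}
\la b,A_\varrho b\ra\ge c\|b\|^2-C\sum_k|J*b_2(x_k)|^2 .
\end{equation}
\end{lm}

\begin{proof}
The function $\mu[W]$ is supported within distance $r_0$ of the midpoints, and there it is $O(\vt)$ by Lemma \ref{stat}.

Let $g$ be the glued profile of $x_1,\dots,x_k$, let $\tilde g$ be the next front, and let $z_0=(x_k+x_{k+1})/2$. Write $g|\tilde g$ for the profile equal to $g$ on the left of $z_0$ and to $\tilde g$ on the right. Then
\[
\F(g|\tilde g)+\F(\tilde g|g)-\F(g)-\sigma=-\sum_i\iint_{z<z_0<\bar z}J(z-\bar z)\,(g-\tilde g)_i(z)\,(g-\tilde g)_{3-i}(\bar z).
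\]
Near $z_0$, the two components of $g-\tilde g$ have opposite signs, and both change sign at $z_0$. So the right side lies in $[-C\theta_k^2,0]$, where $\theta_k=\theta(z_0-x_k)$. The profile $\tilde g|g$ consists of two tails in the same phase. Hence $c\theta_k^2\le\F(\tilde g|g)\le C\theta_k^2$, by (\ref{pos}), (\ref{exp}) and Lemma \ref{stat}. Induction on $k$ gives (\ref{attr}).

For $\varrho=w$, (\ref{gap}) follows from Theorem \ref{front}, because $J*w_2'(0)\ne0$. In general, choose $\varphi_k$ with $\sum\varphi_k^2=1$ and $|\varphi_k'|\le C/L$, varying only within distance $L/4$ of the midpoints and equal to $1$ near $x_k$. Apply the case of one front to each $\varphi_kb$ and add. The total error is at most $C(L^{-2}+\theta(L/4)+\|\varrho-W\|_\infty)\|b\|^2$.
\end{proof}

\begin{lm}\label{struct}
If $t\ge1$ and $\delta(t)$ is small, the equation $\hat\rho_1(t,x)=w_1(0)$ has an odd number $N\le C$ of roots $x_k(t)$. Let $W$ be their glued profile and $a=\rho-W$. Then $J*a_2(x_k)=0$, and $L\to\infty$, $\|a\|_\infty\to0$ as $\delta\to0$. On any time interval where $\delta$ is small, $N$ is constant and $|\dot x_k|\le C\delta$.
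\end{lm}

\begin{proof}
Take any sequence of states with bounded $\G$ and $\delta\to0$, translated arbitrarily. By (\ref{basic}), along a subsequence $\hat\rho$ converges in $C^1_{\rm loc}$, and $\rho$ converges locally uniformly to the same limit. By Fatou's lemma and Lemma \ref{stat}, the limit is a phase or a front. It follows that $|\hat\rho_1'|\ge c$ at the roots, that $L\to\infty$, and that $\|a\|_\infty\to0$.

Each root contributes a fixed amount to $\int V(\rho_1)$, so $N\le C$. The limits of $\hat\rho_1$ at $\pm\infty$ make $N$ odd. The equation for a root reads $J*\rho_2(x_k)=J*w_2(0)=J*W_2(x_k)$. The last assertion follows from the implicit function theorem, since $\|\partial_t\hat\rho\|_\infty\le C\delta$.
\end{proof}

\section{Estimates of the Hydrodynamic Part.}

Fix $t_0\ge1$ such that $\delta$ is small on $[t_0,\infty)$, and let $t\ge t_0$. Put
\[
E=\G-N\sigma,\qquad\ell=\|\nu\|_\infty+\delta,\qquad y=\|\nu\|+\delta+t^{-1},\qquad\|\psi\|_*=\|\psi\|_\infty+\|\psi'\| .
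\]
Let $(P_W,\chi_W)$ equal $(P^\pm,\chi^\pm)$ where $\pm(W_1-w_1(0))>0$.

\begin{lm}\label{static}
For $\psi\in H^1$,
\begin{gather}
\|a-\chi_W\nu\|+\|a\|_\infty\le C(\ell+\vt),\label{s1}\\
|\la a-\chi_W\nu,\psi\ra|\le C(\ell+\vt+\|\nu\|^2)\|\psi\|_*,\label{s2}\\
-C(\vt^2+\ell^2+\ell\|\nu\|^2)\le E-\tfrac12\la\nu,\chi_W\nu\ra\le-c\vt^2+C(\ell^2+\ell\|\nu\|^2).\label{s3}
\end{gather}
Moreover $E\ge0$, and
\begin{equation}\label{s4}
c\,(E+\vt^2+\|a\|^2)\le\|\nu\|^2+\delta^2\le C\big(E(t-1)+\vt^2\big).
\end{equation}
\end{lm}

\begin{proof}
We have $\mu-\mu[W]=A_\varrho a$ with $\varrho$ between $W$ and $\rho$. So (\ref{gap}) gives $\|a\|\le C(\|\nu\|+\vt)\le C$. Write
\begin{equation}\label{split}
A_\varrho\varphi=\chi_W^{-1}\varphi+(1/\varrho-1/P_W)\varphi+S(J*\varphi-\beta\varphi),
\end{equation}
where $|1/\varrho-1/P_W|\le C|\varrho-W|+C\sum_k\theta(|z-x_k|)$. The seminorm $[\varphi]^2=\iint J(z-\bar z)|\varphi(z)-\varphi(\bar z)|^2$ satisfies
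\[
\|J*\varphi-\beta\varphi\|\le C[\varphi],\qquad|\la J*\varphi-\beta\varphi,\psi\ra|\le[\varphi][\psi],\qquad[\chi_W\psi]\le C\|\psi\|_* .
\]
Hence $\|A_\varrho\chi_W\nu-\nu\|\le C\ell$, and so $\|A_\varrho(a-\chi_W\nu)\|\le C(\ell+\vt)$. Also $|J*(a-\chi_W\nu)_2(x_k)|\le C\ell$. Now (\ref{gap}) gives the first bound in (\ref{s1}). The second follows from $a/\varrho=\mu-\mu[W]-J*Sa$. We also obtain $[a]\le C(\ell+\vt)$.

To prove (\ref{s2}), take $\varphi=a$ in (\ref{split}) and pair with $\chi_W\psi$. The functions $\mu-\nu$, $\mu[W]$ and $(1/\varrho-1/P_W)a$ have $L^1$ norms at most $C(\ell+\vt+\|\nu\|^2)$. The nonlocal term is at most $C[a][\chi_W\psi]$.

Let $\bar a$ vanish on the intervals $[x_k-r_0,x_k+r_0]$ and equal $\chi_W\nu$ elsewhere. Put $b=a-\bar a$. Then $J*b_2(x_k)=0$ and $\|b\|\le C(\ell+\vt)$. By (\ref{exp}) and (\ref{gap}),
\[
0\le\F(W+\bar a)-\F(\rho)+\la\mu,b\ra\le C(\ell+\vt)^2 .
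\]
By (\ref{s2}) with $\psi=\mu$, we have $|\la\mu,b\ra|\le C\ell(\ell+\vt+\|\nu\|^2)$. By (\ref{exp}) and (\ref{split}),
\[
\F(W+\bar a)=\F(W)+\tfrac12\la\nu,\chi_W\nu\ra+O\big(\ell(\ell+\vt+\|\nu\|^2)\big).
\]
Together with (\ref{attr}), (\ref{basic}) and Young's inequality, this proves (\ref{s3}).

The lower bound in (\ref{s3}) gives $\liminf E\ge0$. Since $E$ is nonincreasing, $E\ge0$ at all times. Then (\ref{s4}) follows from (\ref{s3}), because $\ell$ is small, $\ell^2\le C(\|\nu\|+\delta)\delta$ and $\delta^2\le E(t-1)$.
\end{proof}

We now introduce the transmission problem. Let $X(T)=\max_{t_0\le t\le T}\max_k|x_k(t)|$. We say that $R$ \emph{covers} $T$ if
\[
R\ge2X(T)+r_0\qquad\text{and}\qquad\theta(R/2)\le T^{-2}.
\]
We call $[-R,R]$ the \emph{core}. Let $\cV$ be the space of $\psi\in H^1(\R;\R^2)$ that equal a constant multiple $\psi^\circ\one$ of $\one$ on the core. Put
\[
(\varphi,\psi)=\la\varphi,\chi\psi\ra,\qquad\|\psi\|_\chi^2=(\psi,\psi),\qquad\cD(\varphi,\psi)=\la P\varphi',\psi'\ra .
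\]
Let $\cL\ge0$ be the self-adjoint operator of the form $\cD$ with domain $\cV$, acting in the closure of $\cV$ for $\|\cdot\|_\chi$. With $\chi_0=\one\cdot\chi^\pm\one$, it is given by
\begin{equation}\label{L}
\chi\cL\zeta=-P\zeta''\ \ (|z|>R),\qquad2R\chi_0(\cL\zeta)^\circ=P^-\cdot\zeta'(-R-)-P^+\cdot\zeta'(R+).
\end{equation}
The following facts hold uniformly in $R$. The norm $\|\zeta'\|$ is comparable to $\|\cL^{1/2}\zeta\|$, and
\[
\|\zeta\|_\infty^2\le C\|\zeta\|\|\zeta'\|,\qquad\|\zeta'\|_\infty^2\le C\|\zeta'\|\|\cL\zeta\| .
\]
We denote by $\Pi_k$ the $\chi$-orthogonal projection of $L^2$ onto the spectral subspace of $\cL$ for $[0,k]$. We also put
\[
\phi(\zeta)=|\zeta'(R+)|+|\zeta'(-R-)|,\qquad m_w=\int\one\cdot(w-P)\,dz .
\]
Finally, for $\psi\in\cV$, we define
\[
\Lambda(t;\psi)=\la\rho(t)-P,\psi\ra-Nm_w\psi^\circ,\qquad\text{so that}\qquad\partial_t\Lambda(t;\psi)=\la j,\psi'\ra .
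\]

\begin{lm}\label{core}
Let $R$ cover $t$. Then $|\nu_1-\nu_2|\le C\sqrt R\,\delta$ on the core. There is $\tilde\nu\in\cV$ such that $\|\tilde\nu'\|\le C\delta$ and, for all $k>0$,
\begin{equation}\label{high}
\|\nu-\Pi_k\tilde\nu\|\le C(R+k^{-1/2})\delta .
\end{equation}
For $\psi\in\cV$,
\begin{equation}\label{Lam}
|\Lambda(t;\psi)-(\nu,\psi)|\le C\,\Gamma\|\psi\|_*,\qquad\Gamma:=\ell+\vt+y^2+\int_{-R}^R|\nu_1-\nu_2|\,dz .
\end{equation}
\end{lm}

\begin{proof}
We have $\hat\rho\cdot\nu'=(\rho_1+\rho_2)'+\rho_1J'*\rho_2+\rho_2J'*\rho_1$. Integrate over $[-n,n]$. Pairs of interior points cancel because $J'$ is odd. The contributions of the two ends cancel in the limit, because $\rho_1+\rho_2$ and $\rho_1\rho_2$ have the same values in both phases. Hence
\begin{equation}\label{force}
\lim_{n\to\infty}\int_{-n}^n\hat\rho\cdot\nu'\,dz=0 .
\end{equation}
On the other hand, $\int P\cdot\nu'=-(\rho^+-\rho^-)(\nu_1-\nu_2)(0)$. Therefore
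\[
|(\nu_1-\nu_2)(0)|\le C\|\hat\rho-P\|\|\nu'\|\le C\sqrt R\,\delta ,
\]
and so $|\nu-\nu_1(0)\one|\le C\sqrt R\,\delta$ on $[-2R,2R]$.

Take $\tilde\nu=\nu-\varphi(z/R)(\nu-\nu_1(0)\one)$, where $\varphi$ is a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Then $\|\tilde\nu-\nu\|\le CR\delta$ and $\|\tilde\nu'\|\le C\delta$. The spectral theorem gives (\ref{high}).

The left side of (\ref{Lam}) is the modulus of
\[
\la a-\chi_W\nu,\psi\ra+\la(\chi_W-\chi)\nu,\psi\ra+\big(\la W-P,\psi\ra-Nm_w\psi^\circ\big).
\]
The first term is bounded by (\ref{s2}). The second is an integral over the core, and $\one\cdot(\chi^+-\chi^-)\nu$ is a multiple of $\nu_1-\nu_2$. The third is $O((\vt+t^{-2})\|\psi\|_\infty)$ by Lemma \ref{stat}.
\end{proof}

The next lemma says that $\nu$ is an approximate weak solution of $\partial_t\nu=-\cL\nu$.

\begin{lm}\label{cons}
Let $R$ cover the times considered, and let $\zeta=\Pi_1\zeta$ solve $\partial_t\zeta=\pm\cL\zeta$. There is a function $\xi$ such that
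\[
\la j,\zeta'\ra+(\nu,\cL\zeta)=-\frac d{dt}\la j,\xi\ra+\mathcal R,
\]
where $|\la j,\xi\ra|\le C\delta(\|\zeta'\|+\sqrt R\|\zeta'\|_\infty)$ and
\[
|\mathcal R|\le C\sqrt{RD_R}\,\big(\phi(\zeta)+\|\cL\zeta\|\big)+C\delta\big(\|\cL\zeta\|+y\|\zeta'\|_\infty\big).
\]
\end{lm}

\begin{proof}
We look for a scalar $c_\zeta$ and a continuous function $q$ such that
\[
q'=-\chi\cL\zeta\ \text{ on }\R,\qquad q=P(\zeta'-c_\zeta\one)\ \text{ for }|z|>R .
\]
Since $(\chi^++\chi^-)\one=\chi_0\one$, continuity requires
\[
P^+\zeta'(R+)-P^-\zeta'(-R-)-c_\zeta(P^+-P^-)=-R\chi_0(\cL\zeta)^\circ\one .
\]
The sum of the two components is (\ref{L}), and their difference determines $c_\zeta$. Thus $|c_\zeta|\le C\phi(\zeta)$, and $|q|\le C\phi(\zeta)$ on the core.

Put $\xi=q/\hat\rho+c_\zeta\one$. On the core $|\xi|\le C\phi(\zeta)$. Outside it, $\xi-\zeta'=(P/\hat\rho-1)(\zeta'-c_\zeta\one)$. Both $\hat\rho-P$ and $\Phi'$ have norm at most $Cy$ in $L^2(|z|>R)$. This gives the bound on $\la j,\xi\ra$.

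By (\ref{force}), $\la\hat\rho\nu',\xi\ra=-\la\nu,q'\ra=(\nu,\cL\zeta)$. Testing the second equation in (\ref{mom}) with $\xi$ gives the stated identity, with
\[
\mathcal R=\la j,\zeta'-\xi\ra+\la j,\partial_t\xi\ra+\la\pi,\xi'\ra .
\]
Here $\xi'=(q'+q\Phi')/\hat\rho$ and $\partial_t\xi=\pm\tilde\xi+q\,\partial_t\Phi/\hat\rho$, where $\tilde\xi$ is built from $\cL\zeta$ as $\xi$ is from $\zeta$. Because $\zeta=\Pi_1\zeta$, the norms of $\cL\zeta$ and $(\cL\zeta)'$ in $L^2\cap L^\infty$ are at most $C\|\cL\zeta\|$. Now split each integral into the core and its complement, and use
\[
|j_i|\le C\sqrt{d_i},\qquad|\pi_i|\le C\sqrt{d_i}+d_i,\qquad\|\partial_t\Phi\|\le C\delta,\qquad\delta\le y\le C .
\]
The bound on $\mathcal R$ follows by the Cauchy-Schwarz inequality.
\end{proof}

\section{Energy Estimates and Decay.}

From now on constants may depend on the solution, $T$ is large, and $b=\rho(0)-w$. We shall often use
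\begin{equation}\label{trav}
\int_T^\infty\delta^2\le E(T-1),\qquad X(T)\le C+C\int_{t_0}^T\delta=o(\sqrt T).
\end{equation}

\begin{lm}\label{dual}
Let $R=2X(T)+T^{1/4}$, $0<\e<1$ and $\Pi=\Pi_{1/(\e T)}$. Let $\psi=\Pi\psi$ with $\|\psi\|\le1$, and put $\zeta(t)=e^{-(T-t)\cL}\psi$. Then
\[
|(\nu(T),\psi)-\Lambda(0;\zeta(t_0))|\le\frac{C_\e}{\sqrt T}+C_\e\frac{\sqrt R}{T^{1/4}}\Big(y(T)+\frac1T\int_{t_0}^Ty+\frac1{\sqrt T}\int_{t_0}^T\delta\Big).
\]
\end{lm}

\begin{proof}
The radius $R$ covers $T$, and $R=o(\sqrt T)$. Since $\|\cL^{k/2}\zeta\|\le C_\e T^{-k/2}$, we have
\[
\|\zeta\|_*\le C_\e T^{-1/4},\qquad\|\zeta'\|_\infty\le C_\e T^{-3/4},\qquad\|\cL\zeta\|_*\le C_\e T^{-5/4}.
\]
Also $\Gamma\le C\sqrt R\,y$, by (\ref{s4}). Integrate
\[
\frac d{dt}\Lambda(t;\zeta)=\la j,\zeta'\ra+\Lambda(t;\cL\zeta)
\]
over $[t_0,T]$. Apply (\ref{Lam}) to $\cL\zeta$ and to $\psi$, and then apply Lemma \ref{cons}. This gives the claim with $\Lambda(t_0;\zeta(t_0))$ in place of $\Lambda(0;\zeta(t_0))$. These two numbers differ by at most $C(\|\zeta'\|+\|\cL\zeta\|)\int_0^{t_0}\|j\|_\sharp\le C_\e T^{-1/2}$.
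\end{proof}

\begin{lm}\label{decay}
We have $E(T)\to0$. In the cases listed in part 1 of Theorem \ref{general},
\[
E(T)+\frac1T\int_T^{2T}y^2\le CT^{-\alpha}.
\]
\end{lm}

\begin{proof}
Put
\[
\omega(T)=T^{-1/4}+\sup\{|\la b,\psi\ra|:\|\psi\|^2+T\|\psi'\|^2\le1\}.
\]
The functions $\psi$ in this supremum satisfy $\|\psi\|_\infty\le CT^{-1/4}$. Since $b\in L^1+L^2$, it follows that $\omega\to0$. In the listed cases $\omega\le CT^{-\alpha/2}$. For $b\in L^p$ this follows from H\"older's inequality, and in the weighted case from splitting the integral at $|z|=\sqrt T$.

In Lemma \ref{dual} we have $\|\zeta(t_0)\|+\sqrt T\|\zeta'(t_0)\|\le C$, with $C$ independent of $\e$. So $|\Lambda(0;\zeta(t_0))|\le C\omega(T)$. The lemma therefore bounds $\Pi\nu(T)$, while (\ref{high}) bounds $\nu-\Pi\nu$. For fixed $\e$ and large $T$ we get
\[
y(T)\le C\sqrt{\e T}\,\delta(T)+C\omega(T)+o(1)\Big(\frac1T\int_{t_0}^Ty+\frac1{\sqrt T}\int_{t_0}^T\delta\Big).
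\]
Let $Y_n^2=2^{-n}\int_{2^n}^{2^{n+1}}y^2$ for $2^n\ge t_0$. By (\ref{s4}) and monotonicity, $E(2^{n+1})\le CY_n^2$. So (\ref{trav}) gives $\int_{2^n}^{2^{n+1}}\delta^2\le CY_{n-2}^2$. Taking mean squares over $T\in[2^n,2^{n+1}]$, we obtain
\[
Y_n\le C\sqrt\e\,Y_{n-2}+C\omega(2^n)+o(1)\sum_{k\le n}2^{(k-n)/2}Y_k .
\]
Fix $\e$ small. Since $Y_n$ is bounded, $\limsup Y_n\le\frac12\limsup Y_n$, so $Y_n\to0$. Since $\alpha\le1/2$, in the listed cases $Z_n=2^{\alpha n/2}Y_n$ satisfies $Z_n\le\frac12\max_{k\le n}Z_k+C$ for large $n$. Hence $Z_n$ is bounded.
\end{proof}

In the next three lemmas we assume $b\in L^1$. Then $\alpha=1/2$, and
\begin{equation}\label{L1}
\int_T^\infty\delta^2\le CT^{-1/2},\qquad X(T)+\int_{t_0}^T\delta\le CT^{1/4},\qquad\int_{t_0}^Ty\le CT^{3/4}.
\end{equation}
We define $\nu_*$ by (\ref{wave}) with $m=\int\one\cdot(\rho(0)-P)-Nm_w$. For $N=1$ this is the mass in Theorem \ref{main}. The function
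\[
\nu_*^R(t,z)=\nu_*\big(t,(|z|-R)_+\operatorname{sgn}z\big)
\]
belongs to $\cV$. It has $\phi(\nu_*^R)=0$ and $\|\nu_*^R-\nu_*\|\le CRt^{-3/4}$. It solves the transmission problem except on the core, so
\begin{equation}\label{appr}
|(\partial_t\nu_*^R,\psi)+\cD(\nu_*^R,\psi)|\le CRt^{-3/2}\|\psi\|_\infty\qquad(\psi\in\cV).
\end{equation}

\begin{lm}\label{prof}
We have $\int_T^{2T}\|\nu-\nu_*\|^2=o(\sqrt T)$ and
\[
|(\nu-\nu_*,\nu_*)(T)|\le o(T^{-1/4})\big(y(T)+T^{-1/4}\big).
\]
\end{lm}

\begin{proof}
We use the notation of Lemma \ref{dual}, where now $R\le CT^{1/4}$. Since
\[
|\zeta-\zeta^\circ\one|\le C_\e T^{-1/4}\min(1,|z|/\sqrt T),
\]
dominated convergence gives $\Lambda(0;\zeta(t_0))=m\zeta^\circ(t_0)+o(T^{-1/4})$, uniformly in $\psi$.

Let $t_1=T^{3/4}$. By (\ref{appr}), $(\nu_*^R,\zeta)$ changes by $O(Rt_1^{-1/2}T^{-1/4})=o(T^{-1/4})$ on $[t_1,T]$. At time $t_1$ it equals $m\zeta^\circ(t_1)+o(T^{-1/4})$. Indeed, $\chi\nu_*^R(t_1)$ has total mass $m+o(1)$ and first absolute moment $O(\sqrt{t_1})$. Also $|\zeta^\circ(t_1)-\zeta^\circ(t_0)|\le C_\e t_1T^{-5/4}$. Lemma \ref{dual} and (\ref{L1}) now give, for fixed $\e$,
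\[
\|\Pi(\nu-\nu_*)(T)\|\le o(1)\big(y(T)+T^{-1/4}\big).
\]
Moreover, for large $T$,
\[
\|\nu-\Pi\nu\|\le C\sqrt{\e T}\,\delta,\qquad\|\nu_*-\Pi\nu_*\|\le C\sqrt\e\,T^{-1/4}.
\]
Both claims follow by letting $T\to\infty$ and then $\e\to0$.
\end{proof}

We come to the local bound on the dissipation.

\begin{lm}\label{local}
There is a nonincreasing function $\epsilon(T)\to0$ with the following property. If $R\le\sqrt T$, and $2^{k/3}R$ covers $2^{k+2}T$ for every integer $k\ge0$, then
\[
\frac1T\int_T^{2T}\vt^2+\int_{3T/2}^{3T}D_R\le C\,\Xi,\qquad\Xi:=\frac RT\Big(\epsilon(T)+\big(R/\sqrt T\big)^{1/2}\Big).
\]
\end{lm}

\begin{proof}
Write $|F|_T^2=T^{-1}\int_T^{4T}F^2$. By (\ref{s4}), $y^2\le C(T^{-1/2}+\vt)$ on $[T,4T]$. Lemmas \ref{decay} and \ref{core} and (\ref{L1}) therefore give
\begin{gather*}
|y|_T\le CT^{-1/4},\qquad|\ell|_T\le CT^{-1/2},\qquad|\delta|_T\le CT^{-3/4},\\
|\Gamma|_T\le C\big(T^{-1/2}+R^{3/2}T^{-3/4}+|\vt|_T\big).
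\end{gather*}
Call a quantity \emph{acceptable} if it is at most $C\Xi+CT^{-1/2}|\vt|_T$. Since $R$ covers $T$, we have $R\ge c\log T$. Choosing $\epsilon(T)\ge1/\log T$, we see that $1/T$, $R^2T^{-3/2}$ and $T^{-1/2}|\Gamma|_T$ are acceptable.

Let $K=E-\frac12\|\nu\|_\chi^2$ and $K_T=T^{-1}\int_T^{2T}K$. The quantity $\nu\cdot(\chi^+-\chi^-)\nu$ is a multiple of $\nu_1^2-\nu_2^2$. So (\ref{s3}) gives $K+c\vt^2\le C\ell\,\Gamma$, and
\begin{equation}\label{K1}
K_T+\frac cT\int_T^{2T}\vt^2\quad\text{is acceptable.}
\end{equation}
We claim that also
\begin{equation}\label{K2}
K_{2T}-K_T+\frac14\int_{3T/2}^{3T}D_R\quad\text{is acceptable.}
\end{equation}

\emph{Relative energy.} Fix $t\in[T,2T]$. For $t\le s\le2t$ put
\[
\zeta(s)=e^{-(s-t)\cL}\Pi_1\tilde\nu(t),\qquad\mathcal E(s)=E(s)-\Lambda(s;\zeta)+\tfrac12\|\zeta\|_\chi^2 .
\]
Lemma \ref{core} and the spectral theorem give $\|\zeta(t)-\nu(t)\|\le CR\delta(t)$ and
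\begin{gather*}
\|\zeta'\|+\|\zeta'\|_\infty\le C\delta(t),\qquad\int_t^{2t}\|\cL\zeta\|^2ds\le C\delta(t)^2,\qquad\|\zeta\|_*^2\le C\big((y+R\delta)\delta\big)(t),\\
\|\zeta'\|_\infty\le C\delta(t)(s-t)^{-1/4},\qquad\|\cL\zeta\|_*\le C\delta(t)(s-t)^{-3/4}.
\end{gather*}
In particular, the root mean square of $\sup_s\|\zeta\|_*$ over $t\in[T,2T]$ is at most $CT^{-1/2}$. By (\ref{Lam}),
\begin{equation}\label{EK}
\mathcal E=K+\tfrac12\|\zeta-\nu\|_\chi^2+O(\Gamma\|\zeta\|_*).
\end{equation}
By (\ref{diss}), (\ref{Lam}) and Lemma \ref{cons}, in integrated form,
\[
\frac d{ds}\big(\mathcal E+\la j,\xi\ra\big)\le-D-2\la j,\zeta'\ra-\cD(\zeta,\zeta)+\mathcal R+C\,\Gamma\|\cL\zeta\|_* .
\]
On the core $\zeta'=0$. Outside it, $d_i\ge j_i^2/\rho_i$ gives
\[
-d_i-2j_i\zeta_i'-P_i(\zeta_i')^2\le(\rho_i-P_i)(\zeta_i')^2 .
\]
So the first three terms add up to at most $-D_R+Cy\|\zeta'\|\|\zeta'\|_\infty$. Using Young's inequality in $\mathcal R$, we obtain
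\begin{align*}
\frac d{ds}\big(\mathcal E+\la j,\xi\ra\big)+\frac12D_R\le{}&CR\big(\phi(\zeta)^2+\|\cL\zeta\|^2\big)+C\delta(s)\|\cL\zeta\|+C\frac{\delta(t)\Gamma(s)}{(s-t)^{3/4}}\\
&+C\frac{y(s)\delta(t)\big(\delta(s)+\delta(t)\big)}{(s-t)^{1/4}} .
\end{align*}

\emph{Averaging.} Integrate in $s\in[t,2t]$ and average over $t\in[T,2T]$. We bound the contributions in turn.
\begin{itemize}
\item The term $R\|\cL\zeta\|^2$ gives $CRT^{-3/2}$, and the term $\delta\|\cL\zeta\|$ gives $C/T$.
\item The term with $\Gamma$ gives $CT^{1/4}|\delta|_T|\Gamma|_T\le CT^{-1/2}|\Gamma|_T$, by Young's convolution inequality.
\item In the last term, $(s-t)^{-1/4}$ has $L^2$ norm at most $CT^{1/4}$ in either variable. So this term gives $CT^{3/4}|y|_T|\delta|_T^2\le C/T$.
\item The end values of $\la j,\xi\ra$ give $C\sqrt R\,T^{-3/2}$.
\item By (\ref{EK}), replacing $\mathcal E(2t)-\mathcal E(t)$ by $K(2t)-K(t)$ costs at most $CR^2T^{-3/2}+CT^{-1/2}|\Gamma|_T$. Here we drop the square at $s=2t$, which has the favorable sign.
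\end{itemize}
All of these are acceptable.

It remains to bound $R\phi(\zeta)^2$. Let $g=\zeta-\nu_*^R$, so that
\[
\phi(\zeta)^2=\phi(g)^2\le C\|g'\|\,\|g''\|_{L^2(|z|>R)} .
\]
We have $\int_t^{2t}\|g''\|_{L^2(|z|>R)}^2ds\le C(\delta(t)^2+T^{-3/2})$. The energy estimate for $g$, with (\ref{appr}), gives
\[
\int_t^{2t}\|g'\|^2ds\le C\|g(t)\|^2+CRT^{-1/2}\sup_s\|g\|_\infty .
\]
By Lemma \ref{prof}, the average of the right side over $t$ is at most $(o(1)+CR/\sqrt T)\,T^{-1/2}$, where $o(1)$ does not depend on $R$. So the average of $R\int\phi(\zeta)^2ds$ is at most $C\Xi$, for a suitable $\epsilon$.

Each $s\in[3T/2,3T]$ lies in $[t,2t]$ for at least half of the $t\in[T,2T]$. This proves (\ref{K2}).

\emph{Summation.} Apply (\ref{K1}) and (\ref{K2}) to the pairs $(2^kT,2^{k/3}R)$. The corresponding value of $\Xi$ is at most $2^{-2k/3}\Xi$. Let $\Theta^2$ be the supremum over $k\ge0$ of the mean of $\vt^2$ on $[2^kT,2^{k+1}T]$. Since $K_{2^kT}\to0$, summing (\ref{K2}) from $k$ to infinity gives
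\[
-K_{2^kT}\le C\Xi+CT^{-1/2}\Theta\qquad(k\ge0).
\]
Then (\ref{K1}) gives $\Theta^2\le C\Xi+CT^{-1/2}\Theta$. As $1/T\le C\Xi$, it follows that $\Theta^2+T^{-1/2}\Theta\le C\Xi$. Hence $K_T-K_{2T}\le C\Xi$, and (\ref{K2}) completes the proof.
\end{proof}

\begin{lm}\label{one}
If $b\in L^1$, then $N=1$.
\end{lm}

\begin{proof}
Suppose $N\ge3$. By (\ref{L1}), Lemma \ref{local} applies with $R$ a large multiple of $T^{1/4}$. It gives $\int_T^{2T}\vt^2\le CT^{1/4}$. On $[T,T+\sqrt T]$ the points $x_k$ move by at most $C\int\delta\le C$, so $\vt$ varies by a bounded factor. Hence $\vt(T)\le CT^{-1/8}$. By Lemma \ref{stat} and (\ref{s4}), for all large $T$,
\begin{equation}\label{far}
L(T)\ge c\log T,\qquad\|a(T)\|\le CT^{-1/8}.
\end{equation}

Call $t$ a record time if $X(t)=\max_k|x_k(t)|$. Since $X\to\infty$, there are arbitrarily large record times $T_1$. Let $T_*$ maximize $X(t)t^{-1/3}$ on $[T_1,\infty)$; the maximum exists by (\ref{L1}). Then $T_*$ is also a record time. With $r=X(T_*)$ and $L=L(T_*)$, we have
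\[
c\log T_*\le L\le r\le CT_*^{1/4},\qquad X(t)\le r\max(1,t/T_*)^{1/3}\quad(t\ge t_0).
\]
Choose $R=C_1r$, with $C_1\ge2$ large and independent of $T_*$. Then the hypotheses of Lemma \ref{local} hold for every $T\in[R^2,T_*]$.

Assume that $x_N(T_*)=r$. The other case, $x_1(T_*)=-r$, is the same with $z$ reflected and $\rho_2$ in place of $\rho_1$. Let $\varphi$ be the trapezoidal function supported in $[0,2r]$ and equal to $1$ on $[r/2,r]$. At time $T_*$ we have $W_1\le\rho^+$ everywhere, and $W_1\le w_1(0)$ on $[r-L/2,r]$. So (\ref{far}) gives
\[
\int\varphi\,\big(\rho^+-\rho_1(T_*)\big)\,dz\ge cL-\sqrt{2r}\,\|a(T_*)\|\ge cL-C .
\]
At time $0$ the same integral is $O(1)$, because $b\in L^1$. By conservation of mass,
\[
cL\le C+\int_0^{T_*}|\la j_1,\varphi'\ra|\,dt\le C+CR^{-1/2}\int_{t_0}^{T_*}\sqrt{D_R}\,dt .
\]
By (\ref{L1}), the times $t\le3R^2/2$ contribute $O(1)$ to the last term. For $T=2^kR^2\le T_*$, Lemma \ref{local} shows that the interval $[3T/2,3T]$ contributes at most $C(\epsilon(R^2)+2^{-k/4})^{1/2}$. Summing over $k$, we get
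\[
L\le C+C\epsilon(R^2)^{1/2}\log T_* .
\]
As $T_*\to\infty$ we have $R\to\infty$, so this contradicts (\ref{far}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, parts 1--3]
Part 1 is Lemma \ref{decay}. If $\G(0)<3\sigma$, then $N=1$, because $E\ge0$.

Whenever $N=1$, put $x(t)=x_1(t)$. Then $W=w^{x(t)}$ and $\vt=0$. By (\ref{basic}) and (\ref{s4}),
\begin{equation}\label{ent}
H(f|MW)=\G-\F(\rho)+\sum_i\int\eta(\rho_i|W_i)\le C(\delta^2+\|a\|^2)\le CE(t-1).
\end{equation}
For the norm $\|\cdot\|_M$, let $Z=\sum_i\iint(u_i-1)^2M\hat\rho_i$. For regular solutions, (\ref{ueq}) gives
\[
\dot Z\le-2\sum_i\iint|\nabla_vu_i|^2M\hat\rho_i+C\|j\|_\sharp(Z+\sqrt Z).
\]
So $Z$ is bounded on bounded time intervals. The Gaussian Poincar\'e inequality then gives
\[
\dot Z\le-\big(\tfrac32-C\|j\|_\sharp\big)Z+C\big(\|\nu\|^2+\|j\|_\sharp^2\big).
\]
Gronwall's bound passes to the limit in the approximation of Lemma \ref{sol}. Indeed, $Z(0)$ can be kept bounded, $j$ converges in $\|\cdot\|_\sharp$, and $\nu$ converges in $L^2$ for $t\ge1$. For large $t$ we have $\|j\|_\sharp\to0$ and $y^2\le CE(t-1)+Ct^{-2}$. Hence $\|f-MW\|_M^2\le C(Z+y^2)$ tends to zero, at the rate $t^{-\alpha}$ in the listed cases.

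The flow preserves (\ref{sym}). Under that symmetry $\|w^{x}-w^{-x}\|\le2\|a\|$, so $|x(t)|\le C\|a\|$ and we may replace $x(t)$ by $0$. This proves part 2.

If $H(f(0)|Mw)\le\e_0$, then $E\ge0$ and (\ref{exp}) give
\[
\delta(t)^2\le\G(0)-\sigma\le CH(f(0)|Mw)\qquad(t\ge1).
\]
For small $\e_0$ we may therefore take $t_0=1$, and $N=1$. Part 3 follows from (\ref{ent}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{one}, $N=1$. The bounds on $H$ and $\|\cdot\|_M$ were proved above, and $y\le Ct^{-1/4}$ for all large $t$.

Since $\chi_W=\chi$ for $|z|>X(t)$, we have $\|(\chi_W-\chi)\nu_*\|=o(t^{-1/4})$. So (\ref{s3}) and the second part of Lemma \ref{prof} give
\[
E(t)-\frac{\kappa m^2}{\sqrt{8t}}=\frac12\la\nu-\nu_*,\chi_W(\nu-\nu_*)\ra+O(t^{-1/4}\delta)+o(t^{-1/2}).
\]
By Lemma \ref{prof} and (\ref{L1}), the modulus of the right side has integral $o(\sqrt T)$ over $[T,2T]$. Since $E$ is monotone, $\sqrt t\,E(t)\to\kappa m^2/\sqrt8$. Consequently $\delta^2=E(t-1)-E(t)=o(t^{-1/2})$ and $\ell=o(t^{-1/4})$. The same identity now gives $\|\nu-\nu_*\|=o(t^{-1/4})$. By (\ref{s1}), $\|a-\chi\nu_*\|=o(t^{-1/4})$.

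It remains to find the limit of $x(t)$. Let $\psi=(1,-1)\,\varphi(z/(k\sqrt T))$, where $\varphi$ is a smooth even cutoff equal to $1$ near $0$, and $k$ is large. By (\ref{mom}) and (\ref{L1}),
\[
|\la\rho(T)-\rho(0),\psi\ra|\le Ck^{-1/2}.
\]
As $T\to\infty$, $\la b,\psi\ra\to\int(b_1-b_2)$. By symmetry, $\la\chi\nu_*,\psi\ra=0$. Since $\|\psi\|\le C\sqrt k\,T^{1/4}$ and $|x(T)|\le CT^{1/4}$, we get
\[
\la\rho(T)-w,\psi\ra=\la w^{x(T)}-w,\psi\ra+o(1)=-2(\rho^+-\rho^-)x(T)+o(1).
\]
Letting $T\to\infty$ and then $k\to\infty$ shows that $x(T)\to x_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, part 4]
Let $O_n$ be the set of $b$ for which $\|\rho(t)-w\|>n$ at some time $t>n$. It is open, by Lemma \ref{sol} and Fatou's lemma. Since $p>1$, every open set contains compactly supported $b$ with $|\int(b_1-b_2)|$ as large as we wish. For such $b$, Theorem \ref{main} gives $\|\rho(t)-w\|\to\|w^{x_\infty}-w\|$. This limit exceeds $n$ when $|x_\infty|$ is large. So $O_n$ is dense, and $\bigcap_nO_n$ is the required residual set.
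\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} \textsc{S. Bastea and J. L. Lebowitz}: Spinodal decomposition in binary gases, \textit{Phys. Rev. Lett.} \textbf{78}, 3499--3502 (1997).

\bibitem{BN} \textsc{H. Berestycki and L. Nirenberg}: On the method of moving planes and the sliding method, \textit{Bol. Soc. Brasil. Mat.} \textbf{22}, 1--37 (1991).

\bibitem{BKT} \textsc{J. Bricmont, A. Kupiainen and J. Taskinen}: Stability of Cahn-Hilliard fronts, \textit{Comm. Pure Appl. Math.} \textbf{52}, 839--871 (1999).

\bibitem{CCELM} \textsc{E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz and R. Marra}: Displacement convexity and minimal fronts at phase boundaries, \textit{Arch. Ration. Mech. Anal.} \textbf{194} (2009); arXiv:0706.0133.

\bibitem{CCO} \textsc{E. A. Carlen, M. C. Carvalho and E. Orlandi}: Algebraic rate of decay for the excess free energy and stability of fronts for a non-local phase kinetics equation with a conservation law, I, \textit{J. Stat. Phys.} \textbf{95}, 1069--1117 (1999); II, \textit{Comm. Partial Differential Equations} \textbf{25}, 847--886 (2000).

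\bibitem{CLRW} \textsc{F. Chen, Y. Lin, Z. Ren and S. Wang}: Uniform-in-time propagation of chaos for kinetic mean field Langevin dynamics, arXiv:2307.02168.

\bibitem{EGM} \textsc{R. Esposito, Y. Guo and R. Marra}: Stability of the front under a Vlasov-Fokker-Planck dynamics, \textit{Arch. Ration. Mech. Anal.} \textbf{195} (2010). Theorem numbers refer to arXiv:0708.3409.

\bibitem{EGM2} \textsc{R. Esposito, Y. Guo and R. Marra}: Phase transition in a Vlasov-Boltzmann binary mixture, \textit{Comm. Math. Phys.} \textbf{296} (2010); arXiv:0904.0791.

\bibitem{He} \textsc{F. H\'erau}: Short and long time behavior of the Fokker-Planck equation in a confining potential and applications, \textit{J. Funct. Anal.} \textbf{244}, 95--118 (2007).

\bibitem{HK} \textsc{P. Howard and B. Kwon}: Asymptotic $L^p$ stability for transition fronts in Cahn-Hilliard systems, \textit{J. Differential Equations} \textbf{252} (2012).

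\bibitem{JL} \textsc{J. Jendrej and A. Lawrie}: Dynamics of kink clusters for scalar fields in dimension $1+1$, arXiv:2303.11297.

\bibitem{MM} \textsc{G. Manzi and R. Marra}: Phase segregation and interface dynamics in kinetic systems, \textit{Nonlinearity} \textbf{19}, 115--147 (2006).

\bibitem{OSW} \textsc{F. Otto, S. Scholtes and M. G. Westdickenberg}: Optimal $L^1$-type relaxation rates for the Cahn-Hilliard equation on the line, \textit{SIAM J. Math. Anal.} \textbf{51} (2019); arXiv:1806.02519.

\bibitem{OW} \textsc{F. Otto and M. G. Westdickenberg}: Relaxation to equilibrium in the one-dimensional Cahn-Hilliard equation, \textit{SIAM J. Math. Anal.} \textbf{46}, 720--756 (2014).

\bibitem{Vi} \textsc{C. Villani}: Hypocoercivity, \textit{Mem. Amer. Math. Soc.} \textbf{202}, no. 950 (2009).

\bibitem{Yau} \textsc{H.-T. Yau}: Relative entropy and hydrodynamics of Ginzburg-Landau models, \textit{Lett. Math. Phys.} \textbf{22}, 63--80 (1991).

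\bibitem{Zh} \textsc{Z. Zhang}: Instability in a Vlasov-Fokker-Planck binary mixture, arXiv:1805.09896.

\end{thebibliography}
\end{document}
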